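# Exact Bounds on the Density of Magnetic Excitations near Zero Energy in Geometrically Frustrated Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low energy excitations of classical magnets with weak Gaussian disorder are studied by means of exact inequalities. For bilinear and biquadratic bond disorder of strength $\delta\to0$, the local density of metastable states at zero energy is of order $1/\delta$, the largest order possible, if and only if the pure magnet has a macroscopically degenerate ground state. For the pyrochlore antiferromagnet with spin-lattice coupling this density lies between $0.054/\delta$ and $0.20/\delta$ per bond, whatever the exchange. The spin wave density of states, in contrast, vanishes at zero energy whenever random anisotropy is present. A large density of states of the kind inferred from muon spin relaxation in Y$_2$Mo$_2$O$_7$ and Tb$_2$Mo$_2$O$_7$ therefore follows from geometric frustration, but it belongs to intervalley excitations.

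---

Classical Heisenberg spins on the pyrochlore lattice minimize their antiferromagnetic exchange whenever every tetrahedron has zero total moment. This condition leaves an extensive number of zero modes [1,2]. Simulations show that weak bond disorder turns the degenerate ground state into a spin glass [3], and that coupling to the lattice, which generates a biquadratic exchange, raises the freezing temperature [4]. Disorder of the Mo–Mo bonds has been detected in Y$_2$Mo$_2$O$_7$ [5]. What becomes of the zero modes in the frozen state is less clear.

Dunsiger *et al.* [6] found that muon spin relaxation in Y$_2$Mo$_2$O$_7$ and Tb$_2$Mo$_2$O$_7$ persists to the lowest temperatures. They inferred a density of states near zero energy much larger than in conventional spin glasses, discussed it in terms of Bose excitations within one valley of the energy landscape, and suggested that it descends from the zero modes. Yaouanc *et al.* later fitted similar data with a Bose spectrum rising as $E^{-1/2}$ above a temperature dependent gap [7], while a spin wave calculation failed to account for the relaxation in Gd$_2$Sn$_2$O$_7$ [8]. Early simulations of Heisenberg spin glasses suggested a finite spin wave density of states $\rho(0)$ [9]. Mean field theory gives instead $\rho\propto E^{3/2}$ [10], and an argument that assumes localized modes gives $E^4$ [11]. There is also a hydrodynamic theory of the Goldstone modes of the disordered pyrochlore [12]. A flat density of two-level excitations is a long-standing postulate for glasses [13], and has been calculated in one dimensional and mean field models [14,15]. We know of no proof that links such a density to geometric frustration.

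In this letter we give such a proof, with no assumption about the structure of the glassy ground state. The local density of intervalley excitations at zero energy is bounded from both sides in terms of the energy which the ground state gains from the disorder. It has the largest possible order exactly when the pure magnet is macroscopically degenerate. For the pyrochlore it exceeds that of a conventional spin glass by at least a factor of order the ratio of exchange to disorder. We also prove that intravalley excitations cannot supply a finite density at zero energy when there is random anisotropy. These results concern the density of states; we do not derive the relaxation plateau itself.

Consider $N$ unit vectors $\mathbf n_i$ and $M$ bonds $e=(ij)$, with $b_e=\mathbf n_i\cdot\mathbf n_j$ and
$$H=H_0+\sum_e\left(x_eb_e+y_eb_e^2\right)+\sum_i\mathbf n_i\cdot D_i\mathbf n_i .\tag{1}$$
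Here $H_0$ is any smooth function of the spins, independent of $x$, $y$ and $D$. The anisotropy is $D_i=\sum_{a=1}^5d_{ia}T_a$, where the $T_a$ are traceless symmetric matrices with $\operatorname{tr}T_aT_{a'}=\delta_{aa'}$. The variables $x_e$, $y_e$ and $d_{ia}$ are independent centred Gaussians with standard deviations $\delta$, $\kappa\delta$ and $\sigma$. The ratio $\kappa>0$ is fixed but arbitrary. Brackets denote an average over the disorder and over bonds or sites. The pinning energies per bond in the ground state are
$$u_x=-\langle xb\rangle,\qquad u=-\langle xb+yb^2\rangle .$$
The ground state value of $b_e$ is almost surely unique and is non-increasing in $x_e$. Likewise $b_e^2$ is non-increasing in $y_e$. Hence $0\le u_x\le u$, and $u_x\le\delta$ since $|b|\le1$.

Let $P_w(E)$ be the probability that $H$ has a local minimum, at most $E$ above the ground state, in which a randomly chosen $b_e$ differs from its ground state value by at least $w$. At small $E$, the ratio $P_w(E)/E$ is the local density of intervalley excitations. Global rotations and time reversal leave $b_e$ unchanged and are not counted. We first show that for every $H_0$
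$$P_w(E)\le\frac{8E}{w^2\delta^2}\left(u_x+\frac Ew\right).\tag{2}$$
Conversely, if $u\ge\alpha\delta$ with $\alpha>0$, there are $w,c>0$ depending only on $\alpha$ and $\kappa$ such that
$$P_w(E)\ge cE/\delta\qquad\text{for all }E\le\delta .\tag{3}$$
Neither bound depends on the size of the sample.

Fix a bond. Let $f(b)$ be the least energy of a configuration with $b_e=b$ when $x_e$ and $y_e$ are set to zero, shifted so that $\min f=0$. This function contains the rest of the magnet exactly and is independent of $x=x_e$ and $y=y_e$. Up to a constant, the full energy profile is
$$\Phi(b)=f(b)+xb+yb^2 .$$
A configuration that realizes a local minimum of $\Phi$ is a local minimum of $H$.

To prove Eqn. 2, fix $y$, let $b(x)$ minimize $\Phi$, and put $t=2E/w$. Suppose some state within $E$ of the ground state has $b\ge b(x)+w$. Using it as a trial state at coupling $x-t$ gives $b(x-t)\ge b(x)+w-E/t=b(x)+w/2$. The opposite sign is similar. The indicator of the event defining $P_w(E)$ is therefore at most
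$$(2/w)\,[b(x-t)-b(x+t)].\tag{4}$$
If $p$ is the Gaussian density of $x$, the bracket has mean $\int b(x)[p(x+t)-p(x-t)]\,dx$. By Taylor's theorem this is at most $2t\int bp'+t^2\int|p''|$. The bond average of $\int bp'$ is $u_x/\delta^2$, and $\int|p''|<1/\delta^2$. Eqn. 2 follows.

To prove Eqn. 3, take $\delta$ as the unit of energy. Let $b^0$ minimize $f$ and put $R=|x|+2|y|$. Since $b^0$ is independent of $x$ and $y$, and $\Phi(b)\le\Phi(b^0)$ in the ground state,
$$u\le\langle R\,|b-b^0|\rangle,\qquad f(b)\le2R.\tag{5}$$
Set $\ell=\alpha/(4\langle R\rangle)$, and choose $A\ge1$ so large that the region $R>A/2$ contributes at most $\alpha/8$ to $\langle R\rangle$. Call the bond soft if $f\le A$ at two points at least $\ell$ apart. On any other bond $|b-b^0|<\ell$ whenever $R\le A/2$, so such bonds contribute at most $\alpha/2$ to $\langle R|b-b^0|\rangle$. A soft bond contributes at most $2\langle R\rangle$. The mean fraction of soft bonds is thus at least $\alpha/(4\langle R\rangle)$.

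On a soft bond let $m$ be the midpoint of the two points, and write $y=-Y$ and $x=2Ym+t$. Up to a constant,
$$\Phi(b)=f(b)-Y(b-m)^2+t(b-m).$$
Take $Y_0\le Y\le2Y_0$ with $Y_0=16A/\ell^2$. On the central interval $|b-m|\le\ell/4$ we have $\Phi\ge-Y\ell^2/16-|t|\ell/4$. At one of the two points $\Phi\le A-Y\ell^2/4-|t|\ell/2$. For every $t$, the central interval therefore lies at least $2A\ge2$ above the ground state.

Let $\Phi_\pm$ be the minima of $\Phi$ on $\pm(b-m)\ge\ell/4$. Their difference increases with $t$ at a rate between $\ell/2$ and $2$, and at $t=0$ its magnitude is at most $A+4Y$. It vanishes at some $t_*$ with $|t_*|\le2(A+4Y)/\ell$. For $|t-t_*|\le E/2$ the two minima differ by at most $E\le1$. Both then lie below the central barrier, so one is the ground state and the other is a local minimum at a distance of at least $w=\ell/2$. These values of $(x,y)$ fill an area $Y_0E$ inside a rectangle fixed by $\alpha$ and $\kappa$, on which the Gaussian density is bounded below. This proves Eqn. 3.

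We can now identify the magnets with a large density of states. Take $\sigma=0$ and a sequence of non-random $H_0$ with $M\to\infty$. Let $\mathcal N(\eta,r)$ be the largest number of configurations with $H_0\le\min H_0+\eta M$ such that any two satisfy $\sum_e(b_e-b_e')^2\ge r^2M$. Define
$$s(r)=\lim_{\eta\to0}\limsup_{M\to\infty}\frac{\ln\mathcal N(\eta,r)}M,\qquad g_w=\limsup_{E\to0}\limsup_{M\to\infty}\frac{P_w(E)}E .$$
We call $H_0$ macroscopically degenerate if $s(r)>0$ for some $r>0$. There are only two possibilities:
$$\begin{aligned}\text{degenerate:}&\quad \delta\,g_w\ge c>0\ \text{ for some } w \text{ and all }\delta;\\ \text{not degenerate:}&\quad \delta\,g_w\to0\ \text{ as }\delta\to0,\text{ for every } w.\end{aligned}\tag{6}$$

For the first line we use Sudakov's inequality [16]. For $\mathcal N$ vectors $b$ at mutual distances of at least $r\sqrt M$, it states that the mean of $\max_b(-\sum_ex_eb_e)$ is at least $c_0\delta r\sqrt{M\ln\mathcal N}$, with $c_0>0$ universal. Use the maximizing configuration as a trial state; its $y$ term has zero mean. The mean ground state energy is at least $\min H_0-uM$, so
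$$u\ge c_0\delta r\sqrt{M^{-1}\ln\mathcal N}-\eta .$$
Since $\eta$ is arbitrary, $\limsup_M u\ge c_0\delta r\sqrt{s(r)}$, and Eqn. 3 applies.

For the second line, note that the ground state has $H_0-\min H_0\le2\sum_e(|x_e|+|y_e|)$. With probability tending to one this is below $\eta M$, where $\eta=2(1+\kappa)\delta$. The exceptional samples contribute $o(1)$ to $u_x$ by the Schwarz inequality. In the other samples the vector $(b_e)$ lies within $r\sqrt M$ of a member of a fixed maximal family of $\mathcal N(\eta,r)$ vectors. The mean of the largest $|\sum_ex_eb_e|$ in that family is at most $\delta\sqrt{2M\ln(2\mathcal N)}$. Hence
$$u_x/\delta\le r+\sqrt{2M^{-1}\ln(2\mathcal N)}+o(1).$$
Letting $M\to\infty$, then $\delta\to0$, then $r\to0$ gives $u_x/\delta\to0$. Eqn. 2 completes the proof.

We turn to the pyrochlore lattice, for which $M=3N$ and
$$H_0=\sum_e\left(Jb_e-Kb_e^2\right),\qquad J>0,\quad K\ge0 .$$
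The term in $K$ describes spin-lattice coupling [4]. The lattice can be covered by hexagonal loops so that each site lies in exactly one of them [17]. We use periodic samples that admit such a covering. Each tetrahedron then contains two adjacent sites from each of two hexagons. If the spins alternate along $\pm\hat z$ around every hexagon, both terms of $H_0$ are minimal, whichever overall sign each hexagon takes.

Choose these signs one at a time so as to lower the $x$ term. A hexagon that shares $k\le6$ tetrahedra with earlier ones is coupled to them by $4k$ bonds not yet examined. It gains on average $\delta\sqrt{8k/\pi}\ge2k\delta/\sqrt{3\pi}$, and the values of $k$ add up to the number of tetrahedra, $N/2$. The remaining random terms have zero mean in this trial state. In any state $|\mathbf n\cdot D\mathbf n|\le\sqrt{2/3}\,|d|$, so the mean gain from anisotropy obeys
$$v\equiv-\langle\mathbf n\cdot D\mathbf n\rangle\le\sqrt{10/3}\;\sigma .$$
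Comparing the ground state with the trial state gives
$$u\ge\frac{\delta}{3\sqrt{3\pi}}-0.61\,\sigma .\tag{7}$$
For $\sigma\le\delta/10$, Eqn. 3 therefore holds with $\alpha=0.04$, uniformly in $J$, $K$ and $N$.

The constant $c$ obtained in this way is very small, because the proof uses the tail of the distribution of $y$. For $K>0$ and weak disorder the density can be fixed within a factor of four. Fix $J,K>0$ and $0<w<2$. As $\delta$, $\sigma/\delta$ and $E/\delta$ tend to zero, we have uniformly in $N$
$$\frac{P_w(E)}E=\frac{u_x}{2\delta^2}+\frac{o(1)}\delta,\qquad\text{and eventually}\qquad\frac{0.054}\delta\le\frac{P_w(E)}E\le\frac{0.20}\delta .\tag{8}$$

To see this, compare the ground state with a fixed collinear minimum of $H_0$. The mean excess of $H_0$ per bond is $O(\delta)$, so $\langle1-b^2\rangle\to0$ and the mean square moment of a tetrahedron tends to zero. Again measure energies in units of $\delta$. Fix a large $L$ and a small $\epsilon<\min(w,1-w/2)$. Call a bond bad if $f(b)<3L+2$ somewhere in $|b|\le1-\epsilon$. On a bad bond the ground state has $b^2\le1-\epsilon$ whenever $|x|\le1$ and $y\ge(3L+4)/[\epsilon(1-\epsilon)]$. That event has a fixed positive probability, so the fraction of bad bonds must tend to zero.

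The integral of expression (4) over $x$ is at most $16E/w^2$. Bad bonds, and couplings with $|x|>L$ or $|y|>L$, thus contribute to $P_w(E)/E$ an amount that vanishes as $\delta\to0$ and then $L\to\infty$. Their contribution to $u_x$ also vanishes.

In all other cases the range $|b|\le1-\epsilon$ lies at least 2 above the ground state. The required excitation exists exactly when the minima of $\Phi$ on the two end intervals differ by at most $E$. Their difference has a slope in $x$ between $2-2\epsilon$ and $2$, and vanishes at some $x_*$. The allowed $x$ form an interval about $x_*$ of length between $E$ and $E/(1-\epsilon)$. Moreover $b=-\operatorname{sgn}(x-x_*)$ to within $\epsilon$, and $\int x\operatorname{sgn}(x-x_*)\,p(x)\,dx=2p(x_*)$. Hence $P_w(E)/E$ and $u_x/2$ both equal $\langle p(x_*)\rangle$, up to errors that vanish with $E$, $\epsilon$ and $1/L$. This is the first part of Eqn. 8.

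The lower limit in Eqn. 8 follows from Eqn. 7, because $u-u_x=\langle y(1-b^2)\rangle=o(\delta)$. For the upper limit, nearly every tetrahedron is close to one of three patterns, with $b=1$ on a pair of opposite edges and $b=-1$ on the other four. The largest of three independent standard Gaussians has mean $3/(2\sqrt\pi)$, so the best pattern gains on average $3\sqrt{2/\pi}\,\delta$ per six bonds. Thus $u_x/(2\delta)\le1/\sqrt{8\pi}+o(1)$, which is below $0.20$.

Biquadratic terms are not the only source of such valleys. Consider the purely quadratic pyrochlore model with $K=\delta=0$, take $\sigma$ as the unit of energy, and freeze the surface spins to remove the time reversed ground state. Align each alternating hexagon with the easy axis of the sum of its six $D_i$. This trial state shows that $v$ exceeds a positive number independent of $J$, once $N$ is large enough for the surface to be negligible. Let $f(\mathbf n)$ be the least energy with $\mathbf n_i=\mathbf n$ and $D_i$ omitted, again with $\min f=0$. Eqn. 5 and the argument after it hold with $v$, the five-vector $\mathbf n\cdot T_a\mathbf n$ and $|d_i|$ in place of $u$, $b$ and $R$. So a finite fraction of the sites have two directions with $f\le A$ whose axes make at least a fixed angle $\theta>0$.

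At such a site let $\mathbf a$ be a unit vector in the plane of the two directions. Put $D_i=D'-\Lambda(\mathbf a\mathbf a^{T}-\tfrac13)$, with $\operatorname{tr}D'^2\le1$ and $\Lambda\sin^2(\theta/2)=2A+6$, and define
$$\Phi_\pm(\mathbf a)=\min_{\mathbf n}\left[f(\mathbf n)+\mathbf n\cdot D'\mathbf n-\Lambda\max(\pm\mathbf n\cdot\mathbf a,0)^2\right].$$
The smaller of these is the ground state energy, up to a constant, and is at most $A+1-\Lambda\sin^2(\theta/2)$. If $|\Phi_+-\Phi_-|\le E\le1$, the two minimizers must have $\pm\mathbf n\cdot\mathbf a\ge\sin(\theta/2)/\sqrt2$, so they are distinct local minima of $H$. Now $\Phi_+-\Phi_-$ reverses its sign when $\mathbf a$ turns through $\pi$, and changes by at most $2\Lambda$ per radian. The condition therefore holds on an arc of length $E/\Lambda$ for every $D'$. Integrating over $D'$ and the angle shows that the favourable $D_i$ fill a volume of at least a constant times $E$ in a bounded region. In the original units, with probability at least $c'E/\sigma$, a spin is turned through a finite angle in another valley within $E\le\sigma$ of the ground state, with $c'>0$ independent of $J$.

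Intravalley excitations behave quite differently. Let $\rho(E)$ be the mean density per site of linear spin waves about the ground state, for spins of length $S$. For every $H_0$, every $\delta\ge0$ and every $\sigma>0$,
$$\int_0^\infty\frac{\rho(E)}E\,dE\le\frac{Sv}{4\sigma^2}\le\frac{0.46\,S}\sigma .\tag{9}$$
For a conventional spin glass, in which $H_0$ is a sum of independent bilinear couplings each symmetric in sign, one has in addition
$$\int_0^\infty\frac{\rho(E)}{E^2}\,dE\le\frac{5S^2}{6\sigma^2}.\tag{10}$$

The proof uses convexity in the disorder, a tool familiar from the work of Aizenman and Wehr [18]. Let $W$ be minus the ground state energy, as a function of the five $d_{ia}$ at one site. It is convex, and its gradient has length $\sqrt{2/3}$. A convex function has a second order expansion almost everywhere, and the integral of its Hessian determinant is at most the volume covered by its subgradients [19]. We apply the first fact to $W$ and the second to its restrictions to coordinate planes.

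Let $\mathcal H$ be the $2N\times2N$ Hessian of $H$ in the transverse spin displacements. Change $d_i$ by a small $\xi$, and use the ground state displaced by a small $z$ as a trial state. The second order terms give
$$\tfrac12\,\xi\cdot W''\xi\ge-\tfrac12\,z\cdot\mathcal Hz-z_i\cdot B\xi .$$
Here $B_{\mu a}=2\,\mathbf e_\mu\cdot T_a\mathbf n_i$, with $\mathbf e_1,\mathbf e_2$ the transverse axes, and completeness of the $T_a$ gives $BB^T=2$. The left side is finite, so a null vector of $\mathcal H$ must vanish at site $i$. This holds at every site, so $G=\mathcal H^{-1}$ exists almost surely. Optimizing over $z$ gives $W''\ge B^TG_{ii}B$, where $G_{ij}$ denotes a $2\times2$ block. Hence $\operatorname{tr}W''\ge2\operatorname{tr}G_{ii}$, and the ten principal $2\times2$ minors of $W''$ add up to at least $4\det G_{ii}$.

Gaussian integration by parts gives $\langle\operatorname{tr}W''\rangle\le v/\sigma^2$. This is an inequality because jumps of the gradient contribute positively and have been dropped. The integral of each minor over its two variables is at most $2\pi/3$, and their joint density is at most $1/(2\pi\sigma^2)$. Thus
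$$\langle\operatorname{tr}G_{ii}\rangle\le\frac v{2\sigma^2},\qquad\langle\det G_{ii}\rangle\le\frac5{6\sigma^2}.\tag{11}$$

Let $\Omega$ rotate each transverse displacement by $90^\circ$ about its spin. By the linearized equations of motion, the eigenvalues of $iG^{1/2}\Omega G^{1/2}$ are $\pm1/(SE_k)$, where $E_k$ are the spin wave energies. The trace norm of this matrix is at most $\operatorname{tr}G$, which gives Eqn. 9. The trace of its square gives the identity
$$\sum_k(SE_k)^{-2}=\sum_{i,j}\det G_{ij}.$$
In a conventional spin glass the distribution of $H$ is invariant under the gauge transformation $\mathbf n_i\to\tau_i\mathbf n_i$, $J_{ij}\to\tau_i\tau_jJ_{ij}$, with $\tau_i=\pm1$ [20]. The ground states are finite in number, and we choose one uniformly. With axes $\tau_i\mathbf e_\mu$, the matrix $G$ is unchanged, while $\Omega$ acquires the sign $\tau_i$ at site $i$. Each term of the identity is then multiplied by $\tau_i\tau_j$. Averaging over the signs leaves only $i=j$, and Eqn. 11 gives Eqn. 10.

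Both bounds pass to any thermodynamic limit of $\rho$, by lower semicontinuity. The fraction of modes below $E$ is at most $E\int_0^E\rho(E')\,dE'/E'$, and so is $o(E)$. In a conventional spin glass it is $o(E^2)$. Neither a flat spectrum [6,9] nor an $E^{-1/2}$ upturn [7] can therefore extend to zero energy when $\sigma>0$. The spin wave specific heat per site obeys $\int_0^\infty C\,dT/T^2=(\pi^2k_B^2/3)\int\rho\,dE/E$, so it has no term linear in $T$. These bounds are weaker than the proposed $E^4$ law [11], but they assume nothing about localization, dimension or the range of the exchange.

We can now compare with the interpretation of the muon data. In a conventional spin glass with Gaussian exchange of width $J$, Eqn. 2 applies with $J$ in place of $\delta$ and gives $g_w\le8/(w^2J)$. The pyrochlore value exceeds this by at least a factor of order $J/\delta$. This supports the comparison made in Ref. [6], provided it is made at equal exchange; we claim no enhancement at equal freezing temperature. The Raman process considered there cannot give the residual rate. Its Bose factor $1/[4\sinh^2(E/2k_BT)]$, divided by $T^2$, increases with $T$. For any fixed spectrum and matrix element, with the muon Zeeman energy neglected, the Raman rate thus falls at least as fast as $T^2$ on cooling. This is why Ref. [7] needs a temperature dependent gap.

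The results have definite limits. The spins are classical, the disorder is independent and Gaussian, and energies are measured from the true ground state, which a cooled sample may not reach. Eqns. 9 and 10 are informative only below the anisotropy scale. The local density counts a large rearrangement once for every bond it changes, so it does not by itself imply a linear specific heat; single crystals of Y$_2$Mo$_2$O$_7$ show a $T^2$ law [21]. Finally, we have not shown that the barriers are crossed within the muon lifetime.

In conclusion, macroscopic degeneracy is necessary and sufficient for weak bond disorder of the form in Eqn. 1 to produce a local density of excitations of order $1/\delta$ at zero energy. The pyrochlore antiferromagnet has this property for any strength of the exchange, and with spin-lattice coupling the density is determined within a factor of four. These excitations are transitions between valleys, whereas random anisotropy of any strength makes the spin wave density vanish at zero energy. Their dynamics, and hence the origin of the relaxation plateau, remain open.

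---

[1] J. Villain, Z. Phys. B **33**, 31 (1979).

[2] R. Moessner and J. T. Chalker, Phys. Rev. B **58**, 12049 (1998).

[3] T. E. Saunders and J. T. Chalker, Phys. Rev. Lett. **98**, 157201 (2007); A. Andreanov *et al.*, Phys. Rev. B **81**, 014406 (2010).

[4] H. Shinaoka, Y. Tomita and Y. Motome, Phys. Rev. Lett. **107**, 047204 (2011).

[5] C. H. Booth *et al.*, Phys. Rev. B **62**, R755 (2000).

[6] S. R. Dunsiger *et al.*, Phys. Rev. B **54**, 9019 (1996).

[7] A. Yaouanc *et al.*, Phys. Rev. Lett. **95**, 047203 (2005).

[8] P. A. McClarty *et al.*, arXiv:1011.5689.

[9] W. Y. Ching, D. L. Huber and K. M. Leung, Phys. Rev. B **21**, 3708 (1980).

[10] A. J. Bray and M. A. Moore, J. Phys. C **14**, 2629 (1981).

[11] V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003).

[12] S. J. Garratt and J. T. Chalker, arXiv:1908.02271.

[13] P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972).

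[14] C. Monthus and P. Le Doussal, arXiv:cond-mat/0407289.

[15] P. Le Doussal, M. Müller and K. J. Wiese, Phys. Rev. B **85**, 214402 (2012). The link between ground state jumps and nearly degenerate states, which underlies Eqns. 2 and 8, is discussed there. Varying one coupling through a critical value is used for Ising spins by C. M. Newman and D. L. Stein, Phys. Rev. Lett. **84**, 3966 (2000).

[16] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Sec. 7.4.

[17] S.-H. Lee *et al.*, Nature **418**, 856 (2002); R. Schäfer, B. Placke, O. Benton and R. Moessner, arXiv:2210.07235.

[18] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[19] R. J. McCann, Adv. Math. **128**, 153 (1997), Sec. 4. The first fact is Alexandrov's theorem.

[20] G. Toulouse, Commun. Phys. **2**, 115 (1977).

[21] H. J. Silverstein *et al.*, arXiv:1305.1274.
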